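\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pt}{\operatorname{Pt}}
\newcommand{\Laue}{\operatorname{Laue}}
\newcommand{\done}{\hfill$\square$\medskip}

\title{\bf Symmetries of Delone Fourier Quasicrystals in Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finite subgroup of $O(3)$ containing $-I$ is the symmetry group of the diffraction pattern of a uniformly discrete Fourier quasicrystal with unit masses. One explicit example is invariant under the sixty rotations of the icosahedron and meets every lattice and every model set in a finite set. Every finite rotation group is the point group of such a quasicrystal, whereas up to conjugacy only finitely many other groups are. The constructions use a summation formula for the zeros of a trigonometric system. The obstructions use the Brouwer degree and Mann's theorem on roots of unity.
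\end{abstract}
\noindent{\bf 2020 Mathematics Subject Classification: 52C23; 42B10; 20H15}

\section{Introduction}\label{sec:intro}

A set $\Lambda\subset\R^n$ is Delone if it is uniformly discrete and relatively dense. We call it a Delone Fourier quasicrystal (Delone FQ) if moreover its counting measure has an expansion
\begin{equation}\label{eq:fq}
\delta_\Lambda:=\sum_{\lambda\in\Lambda}\delta_\lambda=\sum_{s\in S}a(s)\,e^{2\pi i\,s\cdot x}
\end{equation}
in tempered distributions, where the spectrum $S=\{s:a(s)\ne0\}$ is locally finite and $\sum_{|s|<R}|a(s)|$ grows at most polynomially. The diffraction pattern of $\Lambda$ has a peak of intensity $|a(s)|^2$ at each $s\in S$.

Quasicrystals were discovered through their symmetry. The alloy of Shechtman, Blech, Gratias and Cahn \cite{shechtman} has an icosahedral diffraction pattern, which no periodic crystal can have. Meyer's model sets \cite{meyer} reproduce this symmetry, but their spectra are dense. Lev and Olevskii \cite{levolevskii} proved that a Delone FQ with uniformly discrete spectrum is periodic. Kurasov and Sarnak \cite{kurasovsarnak} found nonperiodic Delone FQs on the line, and Olevskii and Ulanovskii \cite{ou1,ou2} gave simpler examples and a classification. Lawton and Tsikh \cite{lawtontsikh} obtained Fourier quasicrystals in $\R^n$ as zero sets of real-rooted trigonometric systems. Alon, Kummer, Kurasov and Vinzant \cite{akkv} constructed Delone FQs from Lee--Yang varieties, and recently Wei \cite{wei} and Alon and Kummer \cite{alonkummer} described all Delone FQs in these terms. That description does not say which symmetries can occur, and in particular whether icosahedral symmetry can.

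Uniform discreteness is what makes this a problem. A union of rotated lattices has a locally finite spectrum and can have any finite symmetry, but its points usually come arbitrarily close to each other. Adiceam, Solomon and Weiss \cite{asw} studied when a union of translated lattices is uniformly discrete. The idea of separating two lattices by a common dual vector, which we use below, belongs to that circle of results. Physicists met the underlying topological question while studying continuous atomic surfaces. The obstruction given by forced intersections of such surfaces goes back to Frenkel, Henley and Siggia \cite{fhs}, and Levitov \cite{levitov} studied when the intersections can be avoided, including the icosahedral case. We cite these three papers from memory and have not compared Levitov's examples with ours. We therefore claim no priority for the unions of lattices that our examples become at $\varepsilon=0$, nor for part 4 of Proposition \ref{prop:sheets}.

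There are three groups to consider: the symmetry group of the set itself, the point group, which preserves the closure of its translates, and the Laue group, which preserves the intensities. A Laue group is finite and contains $-I$. We prove that in $\R^3$ there is no other restriction, so the Laue groups are completely determined. We also prove that every finite subgroup of $SO(3)$ is a point group, while a point group containing an improper element has order less than $10^6$. Thus a Delone FQ with a very large point group must be chiral. The icosahedral rotation group occurs as a symmetry group. The full icosahedral group occurs as a point group but not as a symmetry group. Each of our examples meets every finitely generated subgroup of $\R^3$ in a finite set. We do not determine the finite list of improper point groups.

Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:sum} proves a summation formula for a deformed lattice. Section \ref{sec:sym} assembles rotated copies of it into symmetric Delone FQs. Section \ref{sec:sheets} splits an arbitrary Delone FQ into continuous sheets. Section \ref{sec:obs} uses the sheets to restrict reflections and rotations. Section \ref{sec:questions} lists what remains open.

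\section{Preliminary Results}\label{sec:prelim}

$I$ is the identity matrix and $e_1,\dots,e_n$ is the standard basis of $\R^n$. For a matrix group $G$ we write $\pm G:=G\cup(-G)$. The golden ratio is $\tau:=(1+\sqrt5)/2$. The Chebyshev polynomials are defined by $T_k(\cos t)=\cos kt$. A rational form of $\R^n$ is the $\Q$--span of a basis of $\R^n$.

For a Delone FQ $\Lambda$ let $\Gamma$ be the group generated by $S$, and let $\rho>0$ be the infimum of the distances between distinct points of $\Lambda$. The spectrum spans $\R^n$, since $\Lambda$ is not invariant under a line of translations. The hull of $\Lambda$ is the vague closure of the translates of $\delta_\Lambda$. We identify sets with their counting measures.

\begin{defi}\label{def:groups}
The symmetry group, point group and Laue group of $\Lambda$ are
\begin{align*}
\Sym(\Lambda)&:=\{g\in O(n): g\Lambda=\Lambda\},\\
\Pt(\Lambda)&:=\{g\in O(n): g\Lambda\text{ belongs to the hull of }\Lambda\},\\
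\Laue(\Lambda)&:=\{g\in O(n): |a(gs)|=|a(s)|\text{ for all }s\in\R^n\}.
\end{align*}
\end{defi}
By the next two propositions, $\Pt(\Lambda)$ is the point group of Fourier space crystallography \cite{mermin}.

\begin{prop}\label{prop:quoted}
\begin{enumerate}
\item The spectrum of a Delone FQ generates a free abelian group of finite rank.
\item An algebraic curve in $(\C^*)^2$ that contains no translate of a one-dimensional subtorus meets every finitely generated subgroup of $(\C^*)^2$ in a finite set.
\item If a family of at most ten roots of unity is linearly dependent over $\Q$, then the ratio of two of its members is a $210$-th root of unity.
\end{enumerate}
\end{prop}
Proof. 1. Wei (\cite{wei}, Section 1.3); see also Alon and Kummer \cite{alonkummer}.

2. Lang \cite{lang}.

3. Mann \cite{mann} proved that in a minimal rational relation among $k$ roots of unity, the order of every ratio divides the product of the primes up to $k$. \done

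Put $E:=\operatorname{Hom}(\Gamma,\R)$ and $E_\Z:=\operatorname{Hom}(\Gamma,\Z)$, so that $E/E_\Z$ is a torus with character group $\Gamma$. Define an injective linear map $\iota:\R^n\to E$ by $\iota(y)(s):=s\cdot y$. If $g\in O(n)$ and $g\Gamma=\Gamma$, then $g$ acts on $E$ by $(g\theta)(s):=\theta(g^{-1}s)$.

\begin{prop}\label{prop:hull}
Let $\Lambda$ be a Delone FQ.
\begin{enumerate}
\item For $\theta\in E$ the series $\sum_s a(s)e^{2\pi i(s\cdot x-\theta(s))}$ is the counting measure of a Delone FQ $\Lambda_\theta$, whose points are at least $\rho$ apart. This measure is vaguely continuous in $\theta$, and $\Lambda_{\theta+\iota(y)}=\Lambda_\theta+y$.
\item The map $\theta\mapsto\Lambda_\theta$ identifies $E/E_\Z$ with the hull.
\item $\Pt(\Lambda)$ acts on the hull by affine maps $\theta\mapsto g\theta+t_g$, with $t_g=0$ for $g\in\Sym(\Lambda)$.
\item $\Sym(\Lambda)\subset\Pt(\Lambda)\subset\Laue(\Lambda)$, and $\Laue(\Lambda)$ is finite and contains $-I$.
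\end{enumerate}
\end{prop}
Proof. 1 and 2. Tested against a Schwartz function, the series converges uniformly in $\theta$. At $\theta=\iota(y)$ it is the counting measure of $\Lambda+y$. By Kronecker's theorem $\iota(\R^n)$ is dense in $E/E_\Z$. A vague limit of translates of $\delta_\Lambda$ is the counting measure of a Delone set whose points are at least $\rho$ apart. Finally, the series determines $\theta$ modulo $E_\Z$ because $S$ generates $\Gamma$.

3. The set $g\Lambda$ has coefficients $a(g^{-1}s)$. If $g\Lambda=\Lambda_{t_g}$, then $gS=S$, and comparing coefficients gives $g\Lambda_\theta=\Lambda_{g\theta+t_g}$.

4. The inclusions follow from 2. The Laue group permutes the finite set $\{s\in S:|s|\le R\}$, which spans $\R^n$ for large $R$. It contains $-I$ because $a(-s)=\overline{a(s)}$. \done

If $\Phi:\R^k\to\R^k$ is continuous, $O$ is open and $O\cap\Phi^{-1}(0)$ is compact, then $\deg(\Phi,O)$ denotes the Brouwer degree over $0$ \cite{deimling}. It is additive in $O$, multiplicative for Cartesian products, and invariant under linear conjugation. It is constant along a homotopy $(\Phi_t,O_t)$ provided that $\{(x,t):x\in O_t\}$ is open and meets the zero set in a compact set. If $\Phi$ differs from the identity by a bounded map, then $\deg(\Phi,\R^k)=1$.

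\section{A Summation Formula}\label{sec:sum}

Let $\ell_1,\dots,\ell_n$ be a positively oriented basis of $\R^n$, let $L$ be its $\Z$--span, and put $\|\sum c_j\ell_j\|:=\sum|c_j|$.

\begin{defi}\label{def:adm}
Vectors $b_j=\ell_j/2+q_j$, $j=1,\dots,n$, are admissible if $\|q_j\|<1/6$ for all $j$, and the $2n$ vectors $\ell_j,b_j$ are independent over $\Q$ and generate a dense subgroup of $\R^n$.
\end{defi}

Density means that $y=0$ is the only vector for which all $\ell_j\cdot y$ and $b_j\cdot y$ are integers. Fix admissible vectors and let
\[
p(t):=\cos2\pi t+\sin6\pi t=\sum_{m=\pm1,\pm3}p_m e^{2\pi imt}.
\]
For $v\in\R^n$ and $\varepsilon>0$ define
\begin{gather}
u_j(x):=\ell_j\cdot(x-v)+\tfrac12,\qquad y_j(x):=\varepsilon\,p\bigl(b_j\cdot x-u_j(x)/2\bigr),\notag\\
B(v):=\{x\in\R^n:\cos\pi u_j(x)=y_j(x),\ j=1,\dots,n\}.\label{eq:block}
\end{gather}
This is a variant of the example in \cite{ou1} and of its multidimensional version in \cite{lawtontsikh}, where the Fourier coefficients are obtained from residues at the vertices of a Newton polytope. We need some coefficients explicitly, so we give a direct proof.

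\begin{prop}\label{prop:block}
For sufficiently small $\varepsilon>0$ and all $v\in\R^n$:
\begin{enumerate}
\item $B(v)$ is obtained from $\{x:k\cdot(x-v)\in\Z\text{ for all }k\in L\}$ by moving each point a distance $O(\varepsilon)$.
\item $B(v)$ is a Delone FQ, and there are numbers $c(l,m)$, independent of $v$, such that
\begin{equation}\label{eq:psf}
\delta_{B(v)}=\sum_{l\in L,\ m\in\Z^n}c(l,m)\,e^{-2\pi i\,l\cdot v}\,e^{2\pi i(l+\sum_j m_jb_j)\cdot x}.
\end{equation}
\item For $m=\pm1,\pm3$ its coefficient at $s_{j,m}:=\ell_j/2+mq_j$ is a positive multiple of
\[
p_m\,e^{\pi i(1-m)(1/2-\ell_j\cdot v)}.
\]
\item $B(v)$ meets every finitely generated subgroup of $\R^n$ in a finite set.
\end{enumerate}
\end{prop}
Proof. 1. Let $\alpha_j:=\pi^{-1}\arccos y_j=1/2+O(\varepsilon)$. For $\sigma\in\{\pm1\}^n$ put $\Phi_\sigma:=(u_j+\sigma_j\alpha_j)_j$. Its derivative is within $O(\varepsilon)$ of a fixed matrix with positive determinant. Hence $\Phi_\sigma$ is a diffeomorphism of $\R^n$, and all derivatives of positive order of $\Phi_\sigma$ and $\Phi_\sigma^{-1}$ are bounded. The set $B(v)$ is the disjoint union of the sets $\Phi_\sigma^{-1}(2\Z^n)$. On such a set $\ell_j\cdot(x-v)$ is within $O(\varepsilon)$ of an even integer if $\sigma_j=-1$, and of an odd integer if $\sigma_j=1$. Each integer vector arises exactly once.

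2. For a Schwartz function $\psi$, apply Poisson's formula to $\psi\circ\Phi_\sigma^{-1}$ and sum over $\sigma$. This gives
\begin{equation}\label{eq:W}
\delta_{B(v)}=\sum_{k\in\Z^n}W_k,\qquad W_k:=2^{-n}\sum_\sigma e^{\pi i\,k\cdot\Phi_\sigma}\det D\Phi_\sigma .
\end{equation}
The sum over $\sigma$ factors as $W_k\,dx=\omega_{1,k_1}\wedge\dots\wedge\omega_{n,k_n}$, where $\omega_{j,0}=du_j$ and
\begin{equation}\label{eq:omega}
\omega_{j,r}=\frac12\sum_\pm e^{\pi ir(u_j\pm\alpha_j)}\,d(u_j\pm\alpha_j)
=\frac1{\pi ir}\,d\bigl(e^{\pi iru_j}T_{|r|}(y_j)\bigr),\qquad r\ne0.
\end{equation}
The polynomial $T_{|r|}$ has degree $|r|$ and the parity of $r$, and $p$ has only odd harmonics. So $e^{\pi iru_j}T_{|r|}(y_j)$ is a linear combination, with coefficients independent of $v$, of the functions
\[
\exp2\pi i\Bigl(m\,b_j\cdot x+\frac{r-m}2\,u_j\Bigr),\qquad |m|\le3|r|,\quad m\equiv r\pmod 2.
\]
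This yields the form (\ref{eq:psf}). It also shows that $W_k$ is a trigonometric polynomial with at most $\prod_j(6|k_j|+1)$ frequencies, each satisfying
\[
\Bigl\|\sum_j\bigl(k_j\ell_j/2+m_jq_j\bigr)\Bigr\|\ge\Bigl(\frac12-3\max_j\|q_j\|\Bigr)\sum_j|k_j|.
\]
Therefore only those $k$ with $|k|=O(R)$ contribute frequencies to the ball of radius $R$. The coefficients of $W_k$ are bounded by $\sup|W_k|$, which by (\ref{eq:W}) is bounded independently of $k$. Hence $B(v)$ is a Delone FQ.

3. By independence over $\Q$, the frequency $s_{j,m}$ occurs only in $W_{e_j}$. By (\ref{eq:omega}) its coefficient is $2\varepsilon D\,p_me^{\pi i(1-m)(1/2-\ell_j\cdot v)}$, where $D$ is the determinant of $\ell_1,\dots,\ell_n$ with $\ell_j$ replaced by $s_{j,m}$. Since $3\|q_j\|<1/2$, we have $D>0$.

4. For $x\in B(v)$, each pair $(z_j,w_j):=(e^{\pi iu_j},e^{2\pi i(b_j\cdot x-u_j/2)})$ lies on the curve
\[
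z+z^{-1}=2\varepsilon\sum_m p_mw^m .
\]
Suppose that $(z_0t^\alpha,w_0t^\beta)$ satisfies this equation identically in $t$. If $\beta\ne0$, the right side has four distinct monomials and the left side at most two. So $\beta=0$, and then $\alpha=0$. Thus part 2 of Proposition \ref{prop:quoted} applies, and the pairs take finitely many values as $x$ ranges over the points of $B(v)$ in a finitely generated group. If $x$ and $x'$ give the same pairs, then all $\ell_j\cdot(x-x')$ and $b_j\cdot(x-x')$ are integers, so $x=x'$. \done

\section{Symmetric Fourier Quasicrystals}\label{sec:sym}

In this section $n=3$, the $\ell_j$ have rational coordinates, and $G\subset O(3)$ is a finite group of matrices with algebraic entries. We call $b_1,b_2,b_3$ generic if $\|q_j\|<1/6$ for all $j$ and their nine coordinates are algebraically independent. Generic vectors are admissible. So are the vectors $b_j=\tau^{-1}\ell_j$, since $0<\tau^{-1}-1/2<1/6$.

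Let $\Gamma_1:=\sum_{g\in G}gL$. We consider two conditions on a family $(v_g)_{g\in G}$ in $\R^3$.
\begin{itemize}
\item[(A)] For $g\ne g'$ there exist $k,k'\in L$ with $gk=g'k'$ and $k\cdot v_g-k'\cdot v_{g'}\notin\Z$.
\item[(B)] For every $h\in G$ there exists a homomorphism $\chi_h:\Gamma_1\to\R/\Z$ such that $\chi_h(gk)=k\cdot(v_{h^{-1}g}-v_g)$ for all $g\in G$ and $k\in L$.
\end{itemize}
Both conditions pass to subgroups of $G$. A constant family satisfies (B).

\begin{theo}\label{thm:construct}
Assume (A), let the $b_j$ be admissible, let $\varepsilon>0$ be sufficiently small, and put
\begin{equation}\label{eq:union}
\Lambda:=\bigcup_{g\in G}g\,B(v_g).
\end{equation}
\begin{enumerate}
\item $\Lambda$ is a Delone FQ that meets every finitely generated subgroup of $\R^3$ in a finite set.
\item If the family $(v_g)$ is constant, then $G\subset\Sym(\Lambda)$.
\item If (B) holds and the $b_j$ are generic, then $G\subset\Pt(\Lambda)$.
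\item If (B) holds, the $b_j$ are generic and $G\subset SO(3)$, then $\Pt(\Lambda)=G$ and $\Laue(\Lambda)=\pm G$.
\end{enumerate}
\end{theo}
Proof. 1. Let $x\in gB(v_g)$ and $x'\in g'B(v_{g'})$ with $g\ne g'$, and take $s=gk=g'k'$ from (A). Part 1 of Proposition \ref{prop:block} gives
\[
s\cdot(x-x')\equiv k\cdot v_g-k'\cdot v_{g'}+O(\varepsilon)\pmod1 .
\]
So $|x-x'|$ is bounded below. The union (\ref{eq:union}) is therefore disjoint and Delone, and the remaining assertions follow from Proposition \ref{prop:block}.

2. The group permutes the sets in (\ref{eq:union}).

3. Let $\Gamma_2$ be the group generated by all the $gb_j$. Its elements have the form $\sum M_jb_j$ with algebraic matrices $M_j$, and such a vector has algebraic coordinates only if all $M_j$ vanish. Hence $\Gamma_1\cap\Gamma_2=0$, and we may extend $\chi_h$ to $\Gamma_1\oplus\Gamma_2$ by zero on $\Gamma_2$. We have $h\Lambda=\bigcup_g gB(v_{h^{-1}g})$. By (\ref{eq:psf}) and (B), the coefficients of this set are $a(s)e^{-2\pi i\chi_h(s)}$. By Proposition \ref{prop:hull} it belongs to the hull.

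4. Every $s\in S$ has the form $g(\gamma+\sum m_iq_i)$ with $g\in G$, $\gamma\in\frac12L$ and $m_i\in\Z$. Any polynomial equation with algebraic coefficients between the coordinates of the $q_i$ is an identity. If $g(\gamma+\sum m_iq_i)=s_{j,m}$, it follows that $m_jg=mI$, and so $g=I$ because $\det g=1$. Hence $a(s_{j,m})$ is the nonzero coefficient given by part 3 of Proposition \ref{prop:block}, with $v=v_I$.

Let $h\in\Laue(\Lambda)$ and $s_j:=s_{j,1}$. Then $hs_j\in S$, say $hs_j=g(\gamma+\sum m_iq_i)$. The identity
\[
\Bigl|\gamma+\sum m_iq_i\Bigr|^2=|\ell_j/2+q_j|^2
\]
forces $\gamma+\sum m_iq_i=\pm s_j$. Thus $hs_j=g_js_j$ with $g_j\in\pm G$. For $i\ne j$, the part of the identity $g_is_i\cdot g_js_j=s_i\cdot s_j$ that is bilinear in $q_i,q_j$ gives $g_i=g_j$. Since $s_1,s_2,s_3$ is a basis, $h\in\pm G$. By part 3 and Proposition \ref{prop:hull} we conclude that $\Laue(\Lambda)=\pm G$ and $G\subset\Pt(\Lambda)\subset\pm G$.

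It remains to exclude $-I$ from $\Pt(\Lambda)$. Since $s_{1,3}+s_{1,-1}=2s_{1,1}$, the number
\[
\kappa:=a(s_{1,3})\,a(s_{1,-1})\,/\,a(s_{1,1})^2
\]
is the same for all members of the hull. It is a positive multiple of $p_3p_{-1}/p_1^2=-i$. For $-\Lambda$ the corresponding number is $\overline\kappa\ne\kappa$. \done

\begin{example}\label{ex:dihedral}
Let $L=\Z^3$. Let $G$ be the dihedral group generated by the rotation $r$ through $2\pi/N$ about $e_3$ and the half-turn $w$ about $e_1$. There is a family satisfying (A) and (B).
\end{example}
Proof. Write $ge_3=\eta(g)e_3$ with $\eta(g)=\pm1$. Let $G$ act on $\R/\Z$ by $r\cdot z=z+1/N$ and $w\cdot z=-z$. Then $h\cdot z=\eta(h)z+c_h$ for some real numbers $c_h$. The points $z_g:=g\cdot\frac1{4N}$ are distinct. Choose real representatives and put $v_g:=\eta(g)z_ge_3$. Condition (A) holds with $k=\eta(g)e_3$ and $k'=\eta(g')e_3$. From $z_g\equiv\eta(h)z_{h^{-1}g}+c_h$ we get $v_{h^{-1}g}-v_g\equiv-\eta(g)c_he_3$ modulo $\Z^3$. So (B) holds with $\chi_h(s):=-c_h\,s\cdot e_3$. \done

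In the next two examples
\begin{equation}\label{eq:data}
\ell_1=(-1,1,1),\quad\ell_2=(1,-1,1),\quad\ell_3=(1,1,-1),\qquad v=(10^{-1},10^{-2},10^{-3}).
\end{equation}
The lattice $L$ contains the set $C:=\{\pm1\}^3$ of vertices of a cube, and
\begin{equation}\label{eq:small}
0<|(k-k')\cdot v|<1/4\quad\text{for distinct }k,k'\in C.
\end{equation}
Let $\Delta$ consist of $C$ and the cyclic permutations of $(\pm\tau^{-1},\pm\tau,0)$. These are the twenty vertices of a regular dodecahedron. Let $Y$ be its rotation group, so that $\pm Y$ is the full icosahedral group.

\begin{example}\label{ex:ico}
If $G$ is the rotation group of the cube, or $G=Y$, then the constant family $v_g=v$ satisfies (A) and (B).
\end{example}
Proof. By (\ref{eq:small}), applied with $h=g^{-1}g'$, it suffices to show:
\begin{equation}\label{eq:moves}
\text{for every }h\in G\setminus\{I\}\text{ there is }k'\in C\text{ with }hk'\in C\setminus\{k'\}.
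\end{equation}
This is clear if $hC=C$, which settles the case of the cube.

The stabilizer $H$ of $C$ in $Y$ is the tetrahedral group, generated by the cyclic permutations and the even sign changes. It preserves the product of the three coordinates. The group $Y\simeq A_5$ acts doubly transitively on the five cosets of $H\simeq A_4$, so $Y=H\cup Hh_0H$ for any $h_0\in Y\setminus H$. Take for $h_0$ the half-turn about $(1,\tau,\tau^{-1})$. This axis passes through the midpoint of the edge joining $(1,1,1)$ and $(\tau^{-1},\tau,0)$, so $h_0\in Y\setminus H$. The axis is orthogonal to $k_0:=(1,-1,1)$, so $h_0k_0=-k_0$.

If $h=h_1h_0h_2$ with $h_1,h_2\in H$, put $k':=h_2^{-1}k_0\in C$. Then $hk'=-h_1k_0\in C$. The product of the coordinates is $-1$ for $k'$ and $+1$ for $hk'$, so $hk'\ne k'$. \done

\begin{example}\label{ex:full}
Let $G=\pm Y$. Put $v_g:=v$ if $\det g=1$, and $v_g:=v+(\frac12,\frac12,\frac12)$ if $\det g=-1$. This family satisfies (A) and (B).
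\end{example}
Proof. Let $g\ne g'$ and $h:=g^{-1}g'$. By (\ref{eq:moves}) and $-C=C$ there are $k,k'\in C$ with $k=hk'$, and we may take $k\ne k'$ if $\det h=1$. Modulo $1$, the number $k\cdot v_g-k'\cdot v_{g'}$ equals $(k-k')\cdot v$ if $\det h=1$, and $(k-k')\cdot v+\frac12$ if $\det h=-1$. By (\ref{eq:small}) it is not an integer. This proves (A).

The group $\Gamma_1$ is generated by $\Delta$, whose elements lie in $\Z[\tau]^3$ and have squared length $3$. If $s=\sum_{d\in\Delta}n_d\,d$ with $n_d\in\Z$, then $|s|^2\equiv\sum n_d$ modulo $2\Z[\tau]$. Therefore $\chi(s):=\frac12\sum n_d$ is a well defined $G$--invariant homomorphism $\Gamma_1\to\R/\Z$. On $L$ it agrees with $k\mapsto k\cdot(\frac12,\frac12,\frac12)$, because both take the value $\frac12$ at each $\ell_j$. So (B) holds with $\chi_h=0$ for $\det h=1$ and $\chi_h=\chi$ for $\det h=-1$. \done

\begin{theo}\label{thm:exist}
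\begin{enumerate}
\item Every finite subgroup of $SO(3)$ is the point group of a Delone FQ in $\R^3$. So is $\pm Y$.
\item A subgroup of $O(3)$ is the Laue group of a Delone FQ iff it is finite and contains $-I$.
\item With the data (\ref{eq:data}), $b_j=\tau^{-1}\ell_j$ and small $\varepsilon>0$, the set $\bigcup_{g\in Y}gB(v)$ is a $Y$--invariant Delone FQ whose spectrum lies in $\Z[\tau]^3$.
\end{enumerate}
In each case the set can be chosen to meet every finitely generated subgroup of $\R^3$ in a finite set.
\end{theo}
Proof. Every finite $G\subset SO(3)$ is conjugate to a subgroup of one of the groups in Examples \ref{ex:dihedral} and \ref{ex:ico}. Part 4 of Theorem \ref{thm:construct}, followed by a rotation, gives a set with point group $G$ and Laue group $\pm G$. Every finite subgroup of $O(3)$ containing $-I$ has the form $\pm G$, and Proposition \ref{prop:hull} gives the converse in 2. Example \ref{ex:full} gives a point group containing $\pm Y$, which is a maximal finite subgroup of $O(3)$. Assertion 3 follows from Example \ref{ex:ico}, parts 1 and 2 of Theorem \ref{thm:construct}, and (\ref{eq:psf}). \done

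\section{Sheets}\label{sec:sheets}

Let $\Lambda\subset\R^n$ be any Delone FQ. The dual space of $E$ is $\Q\Gamma\otimes_\Q\R$.

\begin{defi}\label{def:sheet}
A sheet is a continuous map $F:E\to\R^n$ with $F(\theta)\in\Lambda_\theta$ for all $\theta$.
\end{defi}

\begin{prop}\label{prop:sheets}
\begin{enumerate}
\item For every $\theta$ and $x\in\Lambda_\theta$ there is exactly one sheet with $F(\theta)=x$. Every sheet satisfies $F(\theta+\iota(y))=F(\theta)+y$.
\item Every sheet $F$ differs by a bounded map from a linear map $A_F:E\to\R^n$. The functionals $\xi\cdot A_F$, $\xi\in\R^n$, fill out $U_F\otimes_\Q\R$, where $U_F\subset\Q\Gamma$ is a rational form of $\R^n$.
\item Let $\Pi$ be an orthogonal projection of $\R^n$. If the sum of the $\Q$--spaces $\Pi U_{F_1},\dots,\Pi U_{F_k}$ is direct, then $(\Pi A_{F_1},\dots,\Pi A_{F_k})$ maps $E$ onto $(\Pi\R^n)^k$.
\item $U_F\cap U_{F'}\ne0$ for any two sheets.
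\item If $g\in\Sym(\Lambda)$, then $gFg^{-1}$ is a sheet with rational form $gU_F$.
\end{enumerate}
\end{prop}
Proof. 1. Let $\psi$ be smooth and supported in $|x|<\rho/4$, with $\psi(0)=1$. The function $\theta\mapsto\delta_{\Lambda_\theta}(\psi)$ is continuous and $E_\Z$--periodic, hence uniformly continuous. It equals $1$ at $\theta-\iota(x)$ whenever $x\in\Lambda_\theta$. So if $\theta'-\theta$ is small enough, every point of $\Lambda_\theta$ is within $\rho/4$ of exactly one point of $\Lambda_{\theta'}$, and conversely. By vague continuity that point depends continuously on $\theta'$. Thus $\{(\theta,x):x\in\Lambda_\theta\}$ is a covering space of $E$. Both assertions follow from unique lifting, since $E$ is simply connected.

2. Let $M_F:=F^{-1}(0)$ and $K:=\{z\in E_\Z:F(\,\cdot+z)=F\}$. The closed $E_\Z$--invariant set $M:=\{\theta:0\in\Lambda_\theta\}$ is the disjoint union of the zero sets of the sheets. These are open in $M$ by uniform discreteness, they are permuted by $E_\Z$, and $K$ is the stabilizer of $M_F$. So $M_F/K$ is open and closed in $M/E_\Z$, and is compact.

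The projection $M_F\to E/\iota(\R^n)$ is a $K$--equivariant homeomorphism, with inverse induced by $\theta\mapsto\theta-\iota(F(\theta))$. Hence $K$ maps isomorphically onto a lattice in $E/\iota(\R^n)$, and $E=\R K\oplus\iota(\R^n)$. Define $A_F$ to vanish on $\R K$ and to satisfy $A_F\iota=I$. Then $F-A_F$ is invariant under the cocompact group $K+\iota(\R^n)$, so it is bounded.

Let $U_F$ be the annihilator of $K$ in $\Q\Gamma$. It has dimension $n$ over $\Q$, and $U_F\otimes\R$ is the space of functionals vanishing on $\ker A_F$. If $y\in\R^n$ is orthogonal to $U_F$, then $\iota(y)\in\R K$, so $y=0$. Therefore $U_F$ is a rational form.

3. Suppose that $\sum_j\xi_j\cdot A_{F_j}=0$ with $\xi_j\in\Pi\R^n$. Let $w_j\in U_{F_j}\otimes\R$ be the $j$-th term. Then $\sum_j(\Pi\otimes1)w_j=0$, so each $(\Pi\otimes1)w_j$ vanishes by directness. The multiplication map $s\otimes t\mapsto ts$ sends $w_j$ to $\xi_j$, as one sees by evaluating $w_j$ on $\iota(\R^n)$. Hence $\xi_j=\Pi\xi_j=0$.

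4. If $U_F\cap U_{F'}=0$, then $F\ne F'$, and $A_F-A_{F'}$ has a linear right inverse $J$ by 3. The map $(F-F')\circ J$ differs from the identity by a bounded map, so it has a zero. This contradicts 1.

5. This follows from $g\Lambda_\theta=\Lambda_{g\theta}$. \done

Now let $n=3$. Identify $\R^3$ with $\C\times\R$, and write $P=(P',P'')$ for the horizontal and vertical components of a map $P$. When two sheets agree horizontally, one of them passes above the other. We count these crossings.

\begin{defi}\label{def:nu}
Let $P:E\to\C\times\R$ be continuous and nowhere zero, and suppose that $P'$ differs by a bounded map from a surjective real linear map with linear right inverse $J:\C\to E$. The crossing number of $P$ is
\[
\nu(P):=\deg\bigl(P'\circ J,\ \{P''\circ J>0\}\bigr).
\]
\end{defi}

The zeros of $P'\circ J$ are bounded uniformly in $J$, and $P''\circ J$ does not vanish at any of them. The right inverses form a convex set, so $\nu(P)$ is independent of $J$. Additivity of the degree and conjugation by $-1$ give
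\begin{equation}\label{eq:anti}
\nu(P)+\nu(-P)=1.
\end{equation}
The next identity is a form of Arnold's three-term relation for configuration spaces \cite{arnold}.

\begin{prop}\label{prop:three}
Let $F_1,F_2,F_3$ be sheets such that $(A'_{F_1},A'_{F_2},A'_{F_3})$ maps $E$ onto $\C^3$, and put $w_{ij}:=\nu(F_i-F_j)-\frac12$. Then
\begin{equation}\label{eq:arnold}
w_{12}w_{23}+w_{23}w_{31}+w_{31}w_{12}=-\tfrac14 .
\end{equation}
In particular the nonzero numbers $w_{12},w_{23},w_{31}$ do not all have the same sign.
\end{prop}
Proof. The sheets are distinct, so their differences vanish nowhere. Write $\nu_{ij}:=\nu(F_i-F_j)$. Choose a linear right inverse $J:\C^2\to E$ of $(A'_{F_1}-A'_{F_2},A'_{F_2}-A'_{F_3})$, and put
\[
P:=(F_1-F_2)\circ J,\qquad Q:=(F_2-F_3)\circ J,\qquad\Phi:=(P',Q').
\]
Then $\deg(\Phi,\C^2)=1$. At a zero of $\Phi$ the three heights $F_i''\circ J$ are distinct. So the degrees $d_{ijk}$ of $\Phi$ on the six open sets $\{F''_i\circ J>F''_j\circ J>F''_k\circ J\}$ add up to $1$.

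For $0\le t\le1$ consider the map $(u,v)\mapsto(P'(u,tv),Q'(tu,v))$ on the open set
\[
\{(u,v):P''(u,tv)>0,\ Q''(tu,v)>0\}.
\]
These maps differ from the identity by uniformly bounded maps. Neither $P''(u,tv)$ nor $Q''(tu,v)$ vanishes at a zero, because $P$ and $Q$ vanish nowhere. So the degree does not depend on $t$. At $t=1$ it is $d_{123}$. At $t=0$ the map and the open set are products, and the degree is $\nu_{12}\nu_{23}$.

Permuting the sheets amounts to conjugating $\Phi$ by a linear automorphism of $\C^2$. Hence $d_{ijk}=\nu_{ij}\nu_{jk}$ for all six orders. By (\ref{eq:anti}), $d_{ijk}+d_{kji}=\frac12+2w_{ij}w_{jk}$. Summing over the three choices of the middle index gives (\ref{eq:arnold}). \done

\section{Forbidden Symmetries}\label{sec:obs}

\begin{theo}\label{thm:mirror}
Let $\Lambda\subset\R^n$ be a Delone FQ. The product of two reflections in $\Sym(\Lambda)$ has order $1,2,3,4$ or $6$. In particular no Delone FQ in $\R^3$ is invariant under $\pm Y$, and the set in part 3 of Theorem \ref{thm:exist} has symmetry group exactly $Y$.
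\end{theo}
Proof. Fix a sheet $F$. Let $\sigma\in\Sym(\Lambda)$ be a reflection with unit normal $\xi$. We claim that $U_F$ contains a nonzero multiple of $\xi$.

If $\theta$ lies in the fixed subspace $E^\sigma$, then $\Lambda_\theta$ is $\sigma$--invariant. So $\xi\cdot F(\theta)$ is either $0$ or at least $\rho/2$ in absolute value. Thus the continuous function $\xi\cdot F$ does not map $E^\sigma$ onto $\R$, and its linear part $\xi\cdot A_F$ must vanish on $E^\sigma$. This nonzero element of $U_F\otimes\R$ therefore lies in the $(-1)$--eigenspace of $\sigma$, which is $(\Q\Gamma\cap\R\xi)\otimes\R$. Intersections of subspaces commute with extension of scalars, so $U_F\cap\R\xi\ne0$.

Suppose that the product of two reflections has order $N\ge5$, and put $\varphi:=\pi/N$. The group they generate contains four reflections whose normals are coplanar and make angles $0,\varphi,2\varphi,3\varphi$ with the first. All four normal lines contain nonzero points of the rational form $U_F$, so their cross-ratio
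\[
\frac{\sin^22\varphi}{\sin\varphi\,\sin3\varphi}=\frac{2+2\cos2\varphi}{1+2\cos2\varphi}
\]
is rational. Hence $\cos(2\pi/N)$ is rational, and $N=6$.

The group $\pm Y$ contains two reflections whose product has order $5$, and it is the only finite subgroup of $O(3)$ that properly contains $Y$. \done

To treat rotations we need to know that the rotates of a small $\Q$--subspace $V\subset\C$ are usually independent. Call a tuple $(\xi_i)$ of nonzero complex numbers free for $V$ if the sum $\sum_i\xi_iV$ is direct.

\begin{prop}\label{prop:free}
Let $V\subset\C$ be a $\Q$--subspace of dimension $k\in\{2,3\}$, and let $\mu_N$ be the group of $N$-th roots of unity.
\begin{enumerate}
\item Given $k$ tuples $(\xi_{1,i})_i,\dots,(\xi_{k,i})_i$, suppose that the family of all products $\xi_{1,i_1}\cdots\xi_{k,i_k}$ is independent over $\Q$. Then one of the tuples is free for $V$.
\item If $k=3$ and $N>5880$, then $(1,\xi)$ is free for some $\xi\in\mu_N$.
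\item If $k=2$, the proportion $\beta$ of pairs $(\xi,\eta)\in\mu_N^2$ for which $(1,\xi,\eta)$ is not free satisfies $\beta^2\le7560/N$.
\end{enumerate}
\end{prop}
Proof. 1. Suppose that for each $j$ there is a relation $\sum_i\xi_{j,i}v_{j,i}=0$ with $v_{j,i}\in V$ not all zero. Let $V_j$ be the $\Q$--span of the $v_{j,i}$. The entries of each tuple are independent over $\Q$, so $\dim V_j\ge2$. The vectors
\[
x_j:=\sum_i\xi_{j,i}\otimes v_{j,i}\in\C\otimes_\Q V
\]
lie in the kernel of the multiplication map $\C\otimes_\Q V\to\C$.

Suppose first that $V_1=V_2$ has dimension $2$. The kernel meets $\C\otimes V_1$ in a complex line, so $x_1\wedge x_2=0$. The products $\xi_{1,i}\xi_{2,i'}$ are independent over $\Q$, so all $v_{1,i}\wedge v_{2,i'}$ vanish. This is absurd.

In the remaining case $k=3$ and $V_1+V_2=V$, so the bivectors $v_{1,i}\wedge v_{2,i'}$ span $\bigwedge^2V$. The kernel has complex dimension $2$, so $x_1\wedge x_2\wedge x_3=0$. Hence all $v_{1,i}\wedge v_{2,i'}\wedge v_{3,i''}$ vanish. This gives $V_3=0$, again a contradiction.

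2. Choose $\xi_1,\xi_2,\xi_3\in\mu_N$ independently and uniformly, and consider the three tuples $(1,\xi_j)$. There are $8$ products, and each of their $28$ ratios is uniformly distributed on $\mu_N$. By part 3 of Proposition \ref{prop:quoted}, the products are dependent with probability at most $28\cdot210/N<1$. Apply 1.

3. Choose two triples $(1,\xi,\eta)$ independently and uniformly. Both fail to be free with probability $\beta^2$. By 1, the $9$ products are then dependent. As in 2, this has probability at most $36\cdot210/N$. \done

\begin{theo}\label{thm:bound}
Let $\Lambda\subset\R^3$ be a Delone FQ.
\begin{enumerate}
\item Every rotation in $\Sym(\Lambda)$ has order at most $120960$.
\item If $\Pt(\Lambda)\not\subset SO(3)$, then $|\Pt(\Lambda)|\le8\cdot120960<10^6$.
\end{enumerate}
Consequently, a finite subgroup of $O(3)$ of order at least $10^6$ is the point group of a Delone FQ iff it consists of rotations.
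\end{theo}
Proof. 1. Let $r\in\Sym(\Lambda)$ be a rotation of order $N>5880$. Choose coordinates so that $r(z,t)=(\zeta z,t)$ on $\C\times\R$, where $\zeta$ is a primitive $N$-th root of unity. Let $\Pi$ be the projection onto $\C$. Fix a sheet $F$, and put $V:=\Pi U_F$ and $F_j:=r^jFr^{-j}$ for $j\in\Z/N\Z$. Then $\Pi U_{F_j}=\zeta^jV$, and $V$ has dimension $2$ or $3$ over $\Q$.

If $\dim V=3$, then $\Pi$ is injective on $U_F$. Part 2 of Proposition \ref{prop:free} gives $j$ with $V\cap\zeta^jV=0$, so $U_{F_0}\cap U_{F_j}=0$. This contradicts Proposition \ref{prop:sheets}. Hence $\dim V=2$.

If $(1,\zeta^j)$ is free, then $\nu(F_i-F_{i+j})$ is defined, by part 3 of Proposition \ref{prop:sheets}. It does not depend on $i$, because $r$ preserves heights and replacing $i$ by $i+1$ conjugates the map in Definition \ref{def:nu} by multiplication by $\zeta$. For these $j$ let $f(j)$ be the sign of $\nu(F_0-F_j)-\frac12$, and for all other $j$ let $f(j):=0$. By (\ref{eq:anti}) the function $f$ is odd, so $\sum_jf(j)=0$. It follows that
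\begin{equation}\label{eq:count}
\sum_{i+j+k=0}\bigl(f(i)f(j)+f(j)f(k)+f(k)f(i)\bigr)=3\Bigl(\sum_jf(j)\Bigr)^2=0.
\end{equation}

If $(1,\zeta^i,\zeta^{i+j})$ is free, Proposition \ref{prop:three} applies to $F_0,F_i,F_{i+j}$. The signs $f(i),f(j),f(k)$ are then nonzero and not all equal, so the corresponding term of (\ref{eq:count}) is $-1$. Every other term is at most $3$. With $\beta$ as in Proposition \ref{prop:free}, we get $0\le-(1-\beta)+3\beta$, that is, $\beta\ge1/4$. Part 3 of that proposition now gives $N\le16\cdot7560=120960$.

2. We may assume $|\Pt(\Lambda)|>120$. Its rotation subgroup is then cyclic or dihedral. So $\Pt(\Lambda)$ contains a rotation $r$ of order $N\ge|\Pt(\Lambda)|/4$ whose axis is preserved by the whole group. Let $\eta(g)=\pm1$ be the scalar by which $g$ acts on this axis, and let $\Gamma_0$ be the intersection of $\Gamma$ with the axis.

Restricting characters to $\Gamma_0$ turns the action in part 3 of Proposition \ref{prop:hull} into an action $\theta\mapsto\eta(g)\theta+\overline t_g$ on $\operatorname{Hom}(\Gamma_0,\R/\Z)$. Here $r$ acts as translation by $\overline t_r$, so $grg^{-1}$ acts as translation by $\eta(g)\overline t_r$. If $\det g=-1$, then $grg^{-1}=r^{-\eta(g)}$. Hence $2\overline t_r=0$, which means that $t_{r^2}$ is trivial on $\Gamma_0$.

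The annihilator in $\Gamma$ of the closed subgroup $(I-r^2)(E/E_\Z)$ consists of the vectors fixed by $r^2$, so it equals $\Gamma_0$. Therefore $t_{r^2}=(I-r^2)\theta$ for some $\theta\in E/E_\Z$, and $r^2\Lambda_\theta=\Lambda_\theta$. Part 1, applied to the Delone FQ $\Lambda_\theta$, gives $N/2\le120960$.

The last assertion follows from 2 and Theorem \ref{thm:exist}. \done

\section{Research Questions}\label{sec:questions}

\begin{question}\label{q:list}
Which orders can a rotation in the symmetry group of a Delone FQ in $\R^3$ have, and which improper groups are point groups?
\end{question}
Lattices give the orders $1,2,3,4,6$, and Theorem \ref{thm:exist} gives $5$. We expect the bound in Theorem \ref{thm:bound} to be far from sharp. Its proof shows that a symmetry of large order $N$ requires a two-dimensional $\Q$--subspace of $\C$ for which at least a quarter of the triples of $N$-th roots of unity are not free. A classification of such subspaces should leave a short list. The three improper polyhedral groups other than $\pm Y$ preserve lattices, so the undecided groups are all axial.

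\begin{question}\label{q:higher}
Which finite subgroups of $O(n)$, $n\ge4$, are Laue groups of Delone FQs?
\end{question}
Proposition \ref{prop:block} and the first three parts of Theorem \ref{thm:construct} do not depend on the dimension. Condition (A), however, requires a lattice that shares a nonzero vector with each of its images under the group. In $\R^3$ we found one for every finite rotation group by using their classification. In higher dimensions a structural criterion seems to be needed.

\end{document}
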